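\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\str}{{\boldsymbol{\sigma}}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\newcommand{\bd}{{\boldsymbol{\delta}}}
\newcommand{\vel}{{\boldsymbol{u}}}
\newcommand{\F}{{\boldsymbol{F}}}
\newcommand{\B}{{\boldsymbol{B}}}
\newcommand{\G}{{\boldsymbol{G}}}
\newcommand{\nH}[2]{\|#1\|_{H^{#2}}}
\newcommand{\nL}[2]{\|#1\|_{L^{#2}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\title{An elementary proof of the Beale-Kato-Majda criterion for creeping Oldroyd-B flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Kupferman, Mangoubi and Titi: an $H^m(\R^3)$ solution of the
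inertia-less Oldroyd-B equations can be continued for as long as the supremum of the stress is integrable
in time. One weighted energy inequality yields the local theory and reduces the question, for every $m$, to
the $H^2$ norm, which can be estimated by hand. No singular integral theory and no quoted commutator
estimate is used. The proof includes existence and uniqueness, and covers all real $m\ge2$.
\end{abstract}

\section{Introduction}

In the Oldroyd-B model a viscous incompressible solvent is driven by an elastic stress $\str$, which the
flow in turn transports and stretches. When inertia is neglected the velocity $\vel$ is determined by $\str$
at each instant, and the equation for $\str$ resembles the vorticity equation of an ideal fluid. For the
latter, Beale, Kato and Majda \cite{BKM84} showed that a smooth solution persists while the maximum vorticity
is integrable in time. Kupferman, Mangoubi and Titi \cite[Theorem~4.1]{KMT08} proved the viscoelastic
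counterpart: if a solution in $H^m(\R^3)$, $m\ge3$, has a finite maximal existence time $T^*$, then
\[
\int_0^{T^*}\nL{\str(t)}{\infty}\,dt=\infty .
\]

Their proof has four parts. Solutions are first constructed by mollification, and their continuity in $H^m$ is
recovered by weak compactness, interpolation and time reversal. The $H^m$ norm is then estimated a second
time, using Gagliardo-Nirenberg inequalities of all orders up to $m$. Next, $\nabla\str$ is estimated in
$L^4$ by means of the Calder\'on-Zygmund theorem. Finally, a principal value integral is analyzed to obtain a
logarithmic bound for $\nL{\nabla\vel}{\infty}$.

The purpose of this paper is to remove most of this apparatus. The main observation is that, since $\vel$ is one
derivative smoother than $\str$, the advection term enters an energy estimate in the same way as an ordinary
product. This takes a few lines in Fourier variables, and holds with one constant for a whole class of
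weighted norms (Lemma~\ref{lem:weight}). One choice of weight shows that the existence time in $H^m$ depends
only on the $H^2$ norm of the data. Another shows that the approximate solutions converge in $H^m$ itself, so
that continuity in time is automatic. The breakdown analysis is thereby confined to $H^2$, where it
needs only the product rule for the Laplacian and integration by parts. We keep the logarithmic
bound and the Gronwall argument of \cite{BKM84}, but obtain the bound from a Gaussian integral, directly in
terms of the $H^2$ norm. The second $H^m$ estimate, the $L^4$ energy estimate and the singular kernel all
disappear. We take for granted only the basic properties of the Fourier transform, Picard's theorem, and the
inequalities of H\"older, Young, Sobolev and Gronwall.

Related work includes the breakdown criteria of Chemin and Masmoudi \cite{CM01} and of Lei, Masmoudi and Zhou
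\cite{LMZ10} for the model with inertia, which use Littlewood-Paley theory. Constantin and Sun \cite{CS12}
treat creeping flow in H\"older spaces, using particle paths and singular integrals. The text of \cite{KMT08}
could also be shortened by quoting a commutator estimate of Kato-Ponce type \cite{KP88} and a logarithmic
inequality from \cite{KT00,KOT02}, but this moves the harmonic analysis into the references and leaves the local
theory to be done. Several of our devices are borrowed. The closest precedent for Section~\ref{sec:local} is
the work of Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR14} on non-resistive magnetohydrodynamics. It
contains the Fourier truncation, the $L^2$ difference estimate, and a Fourier-side commutator bound that
exploits the extra derivative of $\vel$; Lemma~\ref{lem:weight} is a symmetrized, weighted form of that
bound. Controlling high frequencies by weights is the idea behind Tao's frequency envelopes; see
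\cite{KTz03,IT23}. Pairing an $H^2$ estimate with a logarithmic inequality goes back to Brezis and Gallouet
\cite{BG80}, and our proof of Lemma~\ref{lem:log} is a continuous version, in the manner of Calder\'on's
reproducing formula, of the dyadic argument in \cite{KOT02,LMZ10}.

\section{The model}
\label{sec:model}

We consider, in $\R^3$, the system
\begin{equation}
\begin{gathered}
-\nu_s\Delta\vel+\nabla p=\div\str,\qquad \div\vel=0,\\
\partial_t\str+\vel\cdot\nabla\str=(\nabla\vel)^T\str+\str\nabla\vel
-\frac1\lambda\str+\frac{\nu_p}{\lambda}\left[\nabla\vel+(\nabla\vel)^T\right],
\end{gathered}
\label{eq:model}
\end{equation}
with the fluid at rest at infinity. Here $\nu_s>0$ and $\nu_p$ are the solvent and polymer viscosities,
$\lambda$ is the relaxation time, and $(\nabla\vel)_{ij}=\partial_iu_j$. All fields are real. We fix a real
number $m\ge2$, and write $C$ for constants that depend only on $m$ and the coefficients of \eqref{eq:model}.
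The Fourier transform is unitary, $\jap{\xi}=(1+|\xi|^2)^{1/2}$, and
$\nH{f}{s}=\nL{\jap{\xi}^s\hat f}{2}$.

The Stokes system is solved by the field $\vel=\vel_\str$ given by
\[
\hat u_j(\xi)=\frac{i}{\nu_s}\sum_{k,l}\frac{\xi_k\,(|\xi|^2\delta_{jl}-\xi_j\xi_l)}{|\xi|^4}\,\hat\sigma_{kl}(\xi).
\]
Thus $\widehat{\nabla\vel}=M(\xi)\hat\str$, where \emph{the entries of $|\xi|^4M(\xi)$ are homogeneous
polynomials of degree four}. In particular,
\begin{equation}
|\xi|\,|\hat\vel(\xi)|=|\widehat{\nabla\vel}(\xi)|\le C|\hat\str(\xi)| .
\label{eq:symbol}
\end{equation}
Since $(1+|\xi|^{-2})\jap{\xi}^{-4}$ is integrable, the Cauchy-Schwarz inequality gives
\begin{equation}
\nL{\hat\str}{1}+\nL{\hat\vel}{1}+\nL{\widehat{\nabla\vel}}{1}\le C\nH{\str}{2}.
\label{eq:L1}
\end{equation}
So for $\str\in H^2$ the fields $\str$, $\vel$ and $\nabla\vel$ are continuous, vanish at infinity, and are
bounded by $C\nH{\str}{2}$. (The velocity need not lie in $L^2$.) Because $\div\vel=0$,
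\begin{equation}
(\vel\cdot\nabla f,g)_{L^2}=-(f,\vel\cdot\nabla g)_{L^2},\qquad f,g\in H^1.
\label{eq:skew}
\end{equation}

System \eqref{eq:model} now reads
\begin{equation}
\frac{d\str}{dt}=\F(\str)=\B(\str,\str)+L\str,\qquad \str(0)=\str_0,
\label{eq:ode}
\end{equation}
where
\[
\B(\str,\btau)=-\vel_\str\cdot\nabla\btau+(\nabla\vel_\str)^T\btau+\btau\nabla\vel_\str
\]
and $L$, which collects the linear terms, is a Fourier multiplier with bounded symbol. Write
$\vel\cdot\nabla\btau=\sum_k\partial_k(u_k\btau)$, and apply the product inequality \eqref{eq:product} with $g$ a
component of $\vel$ or $\nabla\vel$. By \eqref{eq:symbol} and \eqref{eq:L1},
\begin{equation}
\nH{\B(\str,\btau)}{m-1}\le C\nH{\str}{m}\nH{\btau}{m}.
\label{eq:B}
\end{equation}
Hence $\F:H^m\to H^{m-1}$ is Lipschitz on bounded sets. By an \emph{$H^m$ solution} on an interval $I$ we mean
a solution of \eqref{eq:ode} in $C(I;H^m)\cap C^1(I;H^{m-1})$.

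\section{Local-in-time existence}
\label{sec:local}

The point of the following theorem is that the existence time involves only two derivatives of the data.

\begin{thm}
\label{th:local}
There is a constant $c>0$, depending only on $m$ and the coefficients, such that every $\str_0\in H^m$ is the
initial value of a unique $H^m$ solution on $[0,T]$, where
\[
T=\frac{c}{1+\nH{\str_0}{2}} .
\]
\end{thm}

Subsection~\ref{sub:weight} proves the weighted energy inequality, and Subsection~\ref{sub:conv} deduces the
theorem from it.

\subsection{A weighted energy estimate}
\label{sub:weight}

Put $n=m+1$. A \emph{weight} is a positive nondecreasing function $w$ on $(0,\infty)$ such that $w(r)/r^n$ is
nonincreasing. We write $w(\xi)$ for $w(|\xi|)$, set $\|f\|_w=\nL{w\hat f}{2}$, and denote the associated inner
product by $(\cdot,\cdot)_w$. Every weight satisfies
\begin{align}
w(\xi)&\le 2^n\left[w(\xi-\eta)+w(\eta)\right],\label{eq:w1}\\
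|\eta|\,\left|w(\xi)^2-w(\eta)^2\right|&\le 2n\,|\xi-\eta|\left[w(\xi)^2+w(\eta)^2\right].\label{eq:w2}
\end{align}
The first inequality holds because $|\xi|\le2\max(|\xi-\eta|,|\eta|)$. For the second, let $r\le s$ be the
numbers $|\xi|,|\eta|$ in increasing order. Then
\[
s\left[w(s)^2-w(r)^2\right]\le s\,w(s)^2\left[1-(r/s)^{2n}\right]\le 2n\,(s-r)\,w(s)^2 .
\]

\begin{lem}
\label{lem:weight}
There is a constant $C_0>0$ such that, for every weight $w$ and every $\str\in L^2$ with $\hat\str$ compactly
supported,
\[
(\F(\str),\str)_w\le C_0\left(1+\nH{\str}{2}\right)\|\str\|_w^2 .
\]
\end{lem}

\begin{proof}
Let $a=|\hat\str|$, which is even because $\str$ is real, and let $W$ be the Fourier multiplier with symbol
$w^2$. By \eqref{eq:skew},
\[
2(\vel\cdot\nabla\str,\str)_w=\big(W(\vel\cdot\nabla\str)-\vel\cdot\nabla W\str,\ \str\big)_{L^2}.
\]
Passing to Fourier variables and using \eqref{eq:w2} and \eqref{eq:symbol}, we find
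\begin{align*}
|(\vel\cdot\nabla\str,\str)_w|
&\le C\iint\left|w(\xi)^2-w(\eta)^2\right|\,|\eta|\,|\hat\vel(\xi-\eta)|\,a(\eta)\,a(\xi)\,d\eta\,d\xi\\
&\le C\iint\left[w(\xi)^2+w(\eta)^2\right]a(\xi-\eta)\,a(\eta)\,a(\xi)\,d\eta\,d\xi\\
&=2C\int w^2\,(a*a)\,a\,d\xi ,
\end{align*}
the last step by the symmetry $\xi\leftrightarrow\eta$. The two stretching terms obey the same bound, since
their Fourier transforms are at most $C\,a*a$ in size. By \eqref{eq:w1} and Young's inequality,
\[
\int w^2\,(a*a)\,a\,d\xi\le 2^{n+1}\nL{a*(wa)}{2}\nL{wa}{2}\le 2^{n+1}\nL{a}{1}\|\str\|_w^2 .
\]
It remains to use \eqref{eq:L1} and $\|L\str\|_w\le C\|\str\|_w$.
\end{proof}

\subsection{Convergence of truncated solutions in $H^m$}
\label{sub:conv}

\begin{proof}[Proof of Theorem~\ref{th:local}]
\emph{Uniqueness.} Let $\str,\btau\in H^2$ and $\bd=\str-\btau$, so that
$\F(\str)-\F(\btau)=\B(\str,\bd)+\B(\bd,\btau)+L\bd$. Pair this with $\bd$ in $L^2$. The term
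$\vel_\str\cdot\nabla\bd$ drops out by \eqref{eq:skew}, and Sobolev's inequality gives
\[
\nL{\vel_\bd\cdot\nabla\btau}{2}\le\nL{\vel_\bd}{6}\nL{\nabla\btau}{3}\le C\nL{\bd}{2}\nH{\btau}{2}.
\]
In the stretching terms we bound $\nabla\vel_\str$ and $\btau$ in $L^\infty$. Therefore
\begin{equation}
(\F(\str)-\F(\btau),\bd)_{L^2}\le C\left(1+\nH{\str}{2}+\nH{\btau}{2}\right)\nL{\bd}{2}^2 .
\label{eq:diff}
\end{equation}
By Gronwall's inequality, two solutions with the same initial value agree for as long as both exist.

\emph{Uniform bounds.} Let $P_N$ be the projection onto the frequencies $|\xi|\le N$. All Sobolev norms are
equivalent on $P_NL^2$, so by \eqref{eq:B} and Picard's theorem the problem
\[
\frac{d\str_N}{dt}=P_N\F(\str_N),\qquad \str_N(0)=P_N\str_0,
\]
has a $C^1$ solution in $P_NL^2$, which continues as long as it stays bounded. For every weight,
\begin{equation}
\frac12\frac{d}{dt}\|\str_N\|_w^2=(\F(\str_N),\str_N)_w .
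\label{eq:energy}
\end{equation}
Set $A=1+\nH{\str_0}{2}$ and $T=(\log2)/(2C_0A)$. As long as $t\le T$ and $1+\nH{\str_N}{2}\le2A$,
Lemma~\ref{lem:weight} and Gronwall's inequality give
\begin{equation}
\|\str_N(t)\|_w\le2\|\str_0\|_w\qquad\text{for every weight } w.
\label{eq:double}
\end{equation}
The choice $w(r)=\jap{r}^2$ returns $1+\nH{\str_N}{2}\le2A-1$. By continuity, $\str_N$ exists and satisfies
\eqref{eq:double} on all of $[0,T]$.

\emph{Convergence.} Let $N'\ge N$ and $\bd=\str_N-\str_{N'}$, and let $K$ denote constants independent of $N$,
$N'$ and $t\in[0,T]$. The fields $\F(\str_N)$ are uniformly bounded in $H^1$, by \eqref{eq:B} with $m=2$. Since
$\nL{f-P_Nf}{2}\le N^{-1}\nH{f}{1}$, both $\str_N$ and $\str_{N'}$ satisfy the equation and the initial condition
in \eqref{eq:ode} up to errors of size $K/N$ in $L^2$. So \eqref{eq:diff} gives
$\frac{d}{dt}\nL{\bd}{2}^2\le K(\nL{\bd}{2}^2+N^{-2})$, and hence $\nL{\bd}{2}\le K/N$.

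Now apply \eqref{eq:double} with the weight $w_R(r)=\jap{r}^m\min(1,r/R)$. Separating the frequencies below and
above $R$, we obtain
\[
\nH{\bd}{m}\le\jap{R}^m\nL{\bd}{2}+\|\bd\|_{w_R}\le \frac{K\jap{R}^m}{N}+4\|\str_0\|_{w_R}.
\]
The last term tends to zero as $R\to\infty$, by dominated convergence. Choosing first $R$ and then $N$ large
shows that $(\str_N)$ is a Cauchy sequence in $C([0,T];H^m)$. Call its limit $\str$. Since $\F:H^m\to H^{m-1}$ is
Lipschitz on bounded sets, we may pass to the limit in the integrated equation to get
$\str(t)=\str_0+\int_0^t\F(\str(s))\,ds$ in $H^{m-1}$. The integrand is continuous, so $\str$ is an $H^m$
solution.
\end{proof}

\section{The Beale-Kato-Majda breakdown condition}
\label{sec:BKM}

We can now prove the main theorem. The case $m\ge3$ is \cite[Theorem~4.1]{KMT08}.

\begin{thm}
\label{th:BKM}
Let $m\ge2$, and let $\str$ be an $H^m$ solution whose maximal interval of existence is $[0,T^*)$. If
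$T^*<\infty$, then
\[
\lim_{t\nearrow T^*}\int_0^t\nL{\str(s)}{\infty}\,ds=\infty .
\]
\end{thm}

In view of Theorem~\ref{th:local}, the only quantity to be controlled is
\[
E=e+\nH{\str}{2}^2 .
\]
This takes two inequalities, neither of which involves time.

\subsection{An a priori estimate for the $H^2$ norm}

\begin{lem}
\label{lem:H2}
For $\str\in H^3$,
\[
(\F(\str),\str)_{H^2}\le C\left(1+\nL{\str}{\infty}+\nL{\nabla\vel}{\infty}\right)\nH{\str}{2}^2 .
\]
\end{lem}

\begin{proof}
Let $\Lambda=1-\Delta$, so that $(f,g)_{H^2}=(\Lambda f,\Lambda g)_{L^2}$, and let
$b=\nL{\str}{\infty}+\nL{\nabla\vel}{\infty}$. By the product rule,
$\Lambda\B(\str,\str)+\vel\cdot\nabla\Lambda\str$ is a linear combination of terms
\[
fg,\qquad f\,\partial_i\partial_jg,\qquad \partial_if\,\partial_jg,
\]
where $f$ and $g$ are components of $\str$ or $\nabla\vel$. Each such component is bounded by $b$ in $L^\infty$
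and, by \eqref{eq:symbol}, by $C\nH{\str}{2}$ in $H^2$. So each term is bounded in $L^2$ by $Cb\nH{\str}{2}$.
For the first two types this is immediate, and for the third it follows from H\"older's inequality and
$\nL{\partial_if}{4}^2\le3\nL{f}{\infty}\nH{f}{2}$, see \eqref{eq:L4}. Now pair with $\Lambda\str$. The term
$\vel\cdot\nabla\Lambda\str$ drops out by \eqref{eq:skew}, and $L$ is bounded on $H^2$.
\end{proof}

\subsection{$L^\infty$ estimate of the velocity gradient}

\begin{lem}
\label{lem:log}
For $\str\in H^2$,
\[
\nL{\nabla\vel}{\infty}\le C\left(1+\nL{\str}{\infty}\log E\right).
\]
\end{lem}

\begin{proof}
The function $\Phi(\xi)=2|\xi|^4M(\xi)e^{-|\xi|^2}$ is a homogeneous quartic polynomial times a Gaussian. For
$r>0$ define $\G_r$ by $\hat\G_r(\xi)=\Phi(r\xi)\hat\str(\xi)$. Since $M(r\xi)=M(\xi)$,
$\int_0^\infty2\rho^3e^{-\rho^2}d\rho=1$ and $\hat\str\in L^1$, Fubini's theorem gives
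\[
\nabla\vel=\int_0^\infty\G_r\,\frac{dr}{r}.
\]
The field $\G_r$ is the convolution of $\str$ with $r^{-3}\phi(\cdot/r)$, for a fixed Schwartz function $\phi$.
Hence
\begin{equation}
\nL{\G_r}{\infty}\le C\nL{\str}{\infty}.
\label{eq:G1}
\end{equation}
Also, for $j=0$ and $j=2$, the Cauchy-Schwarz inequality and scaling give
\begin{equation}
\nL{\G_r}{\infty}\le\big\||\xi|^{-j}\Phi(r\xi)\big\|_{L^2}\,\big\||\xi|^j\hat\str\big\|_{L^2}
\le C\,r^{j-3/2}E^{1/2}.
\label{eq:G2}
\end{equation}
By \eqref{eq:G2}, the ranges $r<1/E$ (take $j=2$) and $r>E$ (take $j=0$) contribute at most $C$ to the integral.
By \eqref{eq:G1}, the range between them contributes at most $C\nL{\str}{\infty}\log E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BKM}]
If $m\ge3$, then $\str(t)\in H^3$ and $\str$ is $C^1$ with values in $H^2$. The two lemmas give
\[
E'=2(\F(\str),\str)_{H^2}\le C\left(1+\nL{\str}{\infty}\right)E\log E,
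\]
and so
\begin{equation}
\log\log E(t)-\log\log E(0)\le C\int_0^t\left(1+\nL{\str(s)}{\infty}\right)ds,\qquad t<T^*.
\label{eq:loglog}
\end{equation}

If $2\le m<3$, the same computation applies to the truncations $\str_N$, by \eqref{eq:energy}. They converge in
$C([0,T];H^2)$, so \eqref{eq:loglog} holds on the interval provided by Theorem~\ref{th:local}. For $t<T^*$ the
$H^2$ norm is bounded on $[0,t]$. By restarting and using uniqueness, we can therefore divide $[0,t]$ into
finitely many intervals of this kind. Adding the resulting inequalities gives \eqref{eq:loglog} again.

Suppose now that $T^*<\infty$ and $\int_0^{T^*}\nL{\str}{\infty}\,ds<\infty$. By \eqref{eq:loglog},
$\nH{\str}{2}$ is bounded on $[0,T^*)$. Theorem~\ref{th:local} then provides a single $T>0$ such that, for every
$t_0<T^*$, there is an $H^m$ solution on $[t_0,t_0+T]$ starting from $\str(t_0)$. By uniqueness it agrees with
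$\str$ where both are defined. Taking $t_0>T^*-T$ extends $\str$ beyond $T^*$, a contradiction.
\end{proof}

\section{Discussion}

The proof uses little about the model: the velocity is divergence-free, its gradient is given by a multiplier
of the form described in Section~\ref{sec:model}, and the stretching terms are bilinear in $\str$ and
$\nabla\vel$. Symmetry and positivity of the stress play no part, although the construction preserves
symmetry. The linear terms enter only through the boundedness of the symbol of $L$, so infinite Weissenberg
number is included, as it is in \cite{KMT08}.

Working in $H^2$ costs nothing in the breakdown criterion, but it does affect the growth rate obtained for the
higher norms. Inequality \eqref{eq:loglog} bounds the $H^2$ norm by a double exponential of
$\int_0^t(1+\nL{\str}{\infty})\,ds$. Passing to $H^m$ through Lemma~\ref{lem:weight} adds a third exponential,
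whereas the higher-order estimates of \cite{KMT08} give a double exponential there too.

\appendix
\section{Three inequalities}

\paragraph{Sobolev's inequality}
If $f\in H^1(\R^3)$, or if $f\in C^1(\R^3)$ vanishes at infinity, then $\nL{f}{6}\le C\nL{\nabla f}{2}$.
By H\"older's inequality, $H^1$ therefore embeds in $L^q$ for $2\le q\le6$.

\paragraph{A product inequality}
Young's inequality states that $\nL{f*g}{2}\le\nL{f}{1}\nL{g}{2}$. Together with
$\jap{\xi}^m\le2^m(|\xi-\eta|^m+\jap{\eta}^m)$, it gives
\begin{equation}
\nH{gf}{m}\le C\left(\big\||\xi|^m\hat g\big\|_{L^2}\nL{\hat f}{1}+\nL{\hat g}{1}\nH{f}{m}\right).
\label{eq:product}
\end{equation}

\paragraph{An $L^4$ inequality}
For $f\in H^2(\R^3)$,
\begin{equation}
\nL{\partial_if}{4}^2\le3\nL{f}{\infty}\nL{\partial_i^2f}{2}.
\label{eq:L4}
\end{equation}
This is the simplest case of the Gagliardo-Nirenberg inequalities \cite{Nir59}. For $f\in C_c^\infty$ it follows
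from
\[
\int(\partial_if)^4\,dx=-3\int f\,(\partial_if)^2\,\partial_i^2f\,dx
\le3\nL{f}{\infty}\nL{\partial_if}{4}^2\nL{\partial_i^2f}{2},
\]
and it extends by density, since both sides of \eqref{eq:L4} are continuous on $H^2$.

\end{document}
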